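\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{\mathrm e}
\newcommand{\imag}{\mathrm i}
\newcommand{\diff}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{{\mathcal H}}
\newcommand{\Xs}{{\mathcal X}}
\newcommand{\Ys}{{\mathcal Y}}
\newcommand{\Bs}{{\mathcal B}}
\newcommand{\Ks}{{\mathcal K}}
\newcommand{\Zs}{{\mathcal Z}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title{Functions determined by their support and spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

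\begin{abstract}
For measurable sets $S,\Sigma\subset\R^d$, let $\Hs(S,\Sigma)$ be the space of
$L^2$ functions which vanish off $S$ and whose Fourier transforms vanish off
$\Sigma$. In the classical cases this space is either trivial or
infinite-dimensional. We prove that every finite dimension occurs, and that the
spaces $\Hs(S,\Sigma)$ of dimension $n$ are dense among all $n$-dimensional
subspaces of $L^2(\R^d)$. The set $S$ may have finite measure, while the measure
of $\Sigma$ diverges as slowly as we please; by the theorem of Benedicks, Amrein
and Berthier, it has to diverge. We may require in addition that $|x|^af\in L^2$
for all $f\in\Hs(S,\Sigma)$ if and only if $a<1$. In particular, for a dense set
of functions $f$, the zero sets of $f$ and $\widehat f$ determine $f$ up to a
constant factor. The proof combines Baire's theorem, Kronecker's theorem, and a
correction procedure of the kind used by Nazarov and Olevskii.
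\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Support and spectrum.}
We write $e_\xi(x)=\e^{2\pi\imag x\cdot\xi}$ and normalize the Fourier transform
by
$$\widehat f(\xi)=\int_{\R^d}f(x)\,e_{-\xi}(x)\,\diff x.$$
A function $f\in L^2(\R^d)$ is {\em supported in} $S$ if $f=0$ almost everywhere
off $S$, and it has {\em spectrum in} $\Sigma$ if $\widehat f=0$ almost
everywhere off $\Sigma$. All sets are measurable, and no closures are taken. Let
$\Hs(S,\Sigma)$ be the closed subspace of functions with both properties. In
quantum mechanics, it consists of the states whose position lies in $S$ and whose
momentum lies in $\Sigma$ with certainty. Dually, its orthogonal complement is
the closure of the sum
$$\{u:\ u\text{ is supported in }S^c\}+\{v:\ v\text{ has spectrum in }\Sigma^c\}.$$

The pairs with $\Hs(S,\Sigma)=\{0\}$ are the annihilating pairs, a main topic of
the book of Havin and J\"oricke \cite{HJ}. The study of the dimension of
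$\Hs(S,\Sigma)$ goes back to Lenard \cite{Le} and to Berthier and Jauch
\cite{BJ}. We are concerned with the following question.

\smallskip
{\em Can $\Hs(S,\Sigma)$ be finite-dimensional without being trivial?}
\smallskip

\noindent We do not know that an answer has been conjectured in print. In every
case known to us where the dimension has been determined, it is $0$ or $\infty$.
Let us review why.

\head{Sets of finite measure}
If $S$ and $\Sigma$ both have finite measure, then $\Hs(S,\Sigma)=\{0\}$. This is
the theorem of Benedicks \cite{Be} and of Amrein and Berthier \cite{AB}, made
quantitative by Nazarov \cite{Na}. If the two complements have finite measure,
the space is infinite-dimensional \cite{AB}. Between these extremes, Nazarov and
Olevskii \cite{NO} constructed a nonzero function on the line which is supported
in a set of finite measure and has spectrum in a set of density zero. Theirs is
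the earlier result closest to ours. It bounds the dimension from below only.

\head{Sets with a symmetry}
If $\Sigma+\lambda=\Sigma$ for some $\lambda\ne0$, then multiplication by
$e_\lambda$ preserves $\Hs(S,\Sigma)$. If $S$ is periodic, a translation
preserves the space, and if both sets are cones, a dilation does. None of these
operators has an eigenvector in $L^2(\R^d)$. The dimension is therefore $0$ or
$\infty$.

\head{Functions of finite variance}
The same argument applies to arbitrary sets, provided that the functions decay
fast enough.

\begin{prop}\label{prop-nec}
If $|x|f\in L^2(\R^d)$ for every $f\in\Hs(S,\Sigma)$, then $\Hs(S,\Sigma)$ is
trivial or infinite-dimensional.
\end{prop}

\begin{proof}
Let $f\in\Hs(S,\Sigma)$. Since $\partial_1\widehat f\in L^2$, the function
$\widehat f$ has a version which is locally absolutely continuous on almost every
line parallel to the first axis. Hence $\partial_1\widehat f=0$ almost everywhere
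on the zero set of $\widehat f$, and so $x_1f\in\Hs(S,\Sigma)$. Multiplication by
$x_1$ thus preserves the space, and it has no eigenvectors.
\end{proof}

This sets our problem apart from Fourier uniqueness on discrete sets, where
zeros of $f$ and $\widehat f$ can single out a finite-dimensional space of
Schwartz functions (Radchenko and Viazovska \cite{RV}). A nonzero Schwartz
function $f\in\Hs(S,\Sigma)$ always brings with it all the functions $x_1^mf$.

\head{Finite dimension}
Our main result says that the obstruction in Proposition \ref{prop-nec} is sharp,
even for pairs which barely escape the theorem of Benedicks, Amrein and Berthier.
Throughout, $w:\R^d\to(0,1]$ is a continuous function which tends to $0$ at
infinity, however slowly.

\begin{thm}\label{thm-main}
Let $d,n\ge1$ be integers and let $a\ge0$. There exist sets $S,\Sigma\subset\R^d$
such that
$$|S|<\infty,\qquad \int_\Sigma w(\xi)\,\diff\xi<\infty,\qquad
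\dim\Hs(S,\Sigma)=n,$$
and $|x|^af\in L^2(\R^d)$ for all $f\in\Hs(S,\Sigma)$, if and only if $a<1$.
When $a<1$, the orthogonal projections onto the spaces so obtained are norm dense
among the orthogonal projections of rank $n$ on $L^2(\R^d)$.
\end{thm}

The necessity of $a<1$ is Proposition \ref{prop-nec}. Sections \ref{sec-triples}
to \ref{sec-proof} contain the proof of the rest. First we record the case $n=1$.
Here and below, $B_R$ is the closed ball of radius $R$ about the origin.

\begin{cor}\label{cor-one}
Let $m:[0,\infty)\to[1,\infty)$ be continuous, increasing and unbounded. The
functions $f$ with the following two properties are dense in $L^2(\R^d)$.

{\rm(a)} The set $\{f\ne0\}$ has finite measure, and
$|\{\widehat f\ne0\}\cap B_R|=o(m(R))$ as $R\to\infty$.

{\rm(b)} If $g\in L^2(\R^d)$ vanishes almost everywhere on $\{f=0\}$, and
$\widehat g$ vanishes almost everywhere on $\{\widehat f=0\}$, then $g$ is a
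constant multiple of $f$.
\end{cor}

\begin{proof}
Apply the theorem with $n=1$, $a=0$ and $w(\xi)=1/m(|\xi|)$. The growth estimate
follows from
$$\frac{|\Sigma\cap B_R|}{m(R)}\le\frac{|B_{R_0}|}{m(R)}
+\int_{\Sigma\setminus B_{R_0}}w(\xi)\,\diff\xi,$$
if we let first $R$ and then $R_0$ tend to infinity.
\end{proof}

\begin{rem}
Two older ideas enter the proof. In Section \ref{sec-corr} we move a function
onto a finely divided set without changing its low frequencies. This is in the
tradition of Menshov's correction theorem, and an iteration of such steps
underlies \cite{NO}. In Section \ref{sec-zeros} we add an auxiliary wave to a
band-limited function, so that the function can be read off from the zeros of the
sum. For a real function and one large sinusoid, this is the implicit sampling of
Bar-David \cite{BD}. Here the wave must be small in norm, it must serve $n$
complex functions at once, and it is itself among the unknowns. The sets $S$ and
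$\Sigma$ come from a category argument and are not explicit.
\end{rem}

\section{A space of triples}\label{sec-triples}

\noindent{\bf Notation.}
From now on $d$, $n$, $w$ and $a\in[0,1)$ are fixed. We put
$$W(x)=(1+|x|)^a,\qquad \|F\|_W=\|WF\|_2,\qquad \mu(E)=\int_Ew(\xi)\,\diff\xi.$$
A capital letter $F=(f_1,\dots,f_n)$ denotes a $\C^n$-valued function. We write
$|F|$ for its pointwise Euclidean norm, $c\cdot F=\sum_ic_if_i$ for $c\in\C^n$,
and $\spn F$ for the span of its components.

Let $\Ys$ be the set of triples $(F,S,\Sigma)$ such that
$$\|F\|_W<\infty,\qquad|S|<\infty,\qquad\mu(\Sigma)<\infty,\qquad
\spn F\subset\Hs(S,\Sigma).$$
Sets are identified modulo null sets. The distance between two triples is
$$\|F-F'\|_W+|S\triangle S'|+\mu(\Sigma\triangle\Sigma').$$

Suppose that $|S_\nu\triangle S|\to0$ and $\mu(\Sigma_\nu\triangle\Sigma)\to0$.
Then multiplication by $1_{S_\nu}$ converges strongly on $L^2$ to multiplication
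by $1_S$, and likewise for $\Sigma_\nu$ and $\Sigma$. Consequently,
\begin{equation}\label{eq-weak}
g_\nu\in\Hs(S_\nu,\Sigma_\nu),\quad g_\nu\to g\text{ weakly}
\quad\Longrightarrow\quad g\in\Hs(S,\Sigma).
\end{equation}
It follows that $\Ys$ is a complete metric space. Let $\Xs$ be the open subset of
$\Ys$ where the components of $F$ are linearly independent. It is a Baire space.

\head{The generic triple}
We shall deduce Theorem \ref{thm-main} from the following stronger statement.

\begin{thm}\label{thm-gen}
The triples with $\Hs(S,\Sigma)=\spn F$ form a dense $G_\delta$ subset of $\Xs$.
\end{thm}

For $\varphi\in L^2(\R^d)$ and $\delta>0$, let $\Zs(\varphi,\delta)$ be the set
of triples in $\Xs$ for which there exists a function $g$ with
\begin{equation}\label{eq-bad}
g\in\Hs(S,\Sigma),\qquad\|g\|_2\le1,\qquad g\perp\spn F,\qquad
|\langle g,\varphi\rangle|\ge\delta.
\end{equation}
By \eqref{eq-weak} and the weak compactness of the unit ball,
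$\Zs(\varphi,\delta)$ is closed in $\Xs$. As $\varphi$ runs through an
orthonormal basis and $\delta$ through $1,\frac12,\frac13,\dots$, these sets
cover exactly the triples with $\Hs(S,\Sigma)\ne\spn F$. So {\em it suffices to
prove that each $\Zs(\varphi,\delta)$ has empty interior}.

\section{Correction of the support}\label{sec-corr}

\noindent{\bf Densities.}
Let $\Bs$ be the class of functions $F$ such that $WF\in L^1\cap L^2$ and
$\widehat F$ has compact support. Such functions are smooth, bounded and
Lipschitz. Fix a Schwartz function $K$ with $\widehat K=1$ on $B_1$ and
$\widehat K=0$ off $B_2$, and put $K_R(x)=R^dK(Rx)$. Since
$W(x+y)\le W(x)W(y)$, convolution with $K_R$ tends strongly to the identity as
$R\to\infty$, both in the norm $\|WF\|_1$ and in the norm $\|WF\|_2$.

By a {\em density} we mean an integrable function $\rho:\R^d\to[0,1]$. We think
of it as a very finely divided set which occupies the fraction $\rho(x)$ of space
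near $x$. The cost of moving $F$ onto this set turns out to be
$$J(F,\rho)=\int_{\R^d}W^2|F|^2\Big(\frac1\rho-1\Big)\diff x,$$
where the integrand is $0$ wherever $F=0$. We also need the tail
$$\ell(F,S)=\int_{S^c}W|F|\,\diff x.$$
The two quantities are linked by an elementary inequality:
\begin{equation}\label{eq-elem}
\min(1,t)\le\rho\le1\quad\Longrightarrow\quad t^2\Big(\frac1\rho-1\Big)\le t
\qquad(t>0).
\end{equation}

\head{Fast oscillation}
We identify $\T=\R/\Z$ with $[0,1)$. The next lemma is a form of Fej\'er's lemma.

\begin{lem}\label{lem-fejer}
Let $\Theta\in L^1(\R^d\times\T)$. As $M\to\infty$, the function
$$t\mapsto\int_{\R^d}\Theta(x,Mx_1+t)\,\diff x$$
converges in $L^1(\T)$ to the constant $\iint\Theta$.
\end{lem}

\begin{proof}
For each $M$, Fubini's theorem shows that the map from $\Theta$ to this function
is a contraction from $L^1(\R^d\times\T)$ to $L^1(\T)$. Hence we may assume that
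$\Theta(x,\theta)=b(x)\e^{2\pi\imag m\theta}$ with $b\in L^1(\R^d)$ and $m\in\Z$.
The claim is then the Riemann--Lebesgue lemma.
\end{proof}

\begin{lem}\label{lem-step}
Let $F\in\Bs$ have spectrum in a bounded set $\Sigma$, and let $\rho$ be a
density with $J(F,\rho)<\infty$. Let $\psi_1,\dots,\psi_Q$ be functions with
$\rho\psi_q\in L^1$, and let $\eta>0$. Then there are a set $S'$ of finite
measure, a bounded set $\Sigma'\supset\Sigma$, and a function $F'\in\Bs$ with
spectrum in $\Sigma'$, such that

{\rm(a)} $\|F'-F\|_W\le J(F,\rho)^{1/2}+\eta$ and $\ell(F',S')\le\eta$;

{\rm(b)} $\Sigma'\setminus\Sigma$ does not meet $B_{1/\eta}$, and
$\mu(\Sigma'\setminus\Sigma)\le\eta$;

{\rm(c)} $\big|\int_{S'}\psi_q-\int\rho\psi_q\big|\le\eta$ for $q=1,\dots,Q$.
\end{lem}

\begin{proof}
Put $E=\{(x,\theta):0\le\theta<\rho(x)\}$ and
$$\Phi(x,\theta)=F(x)\Big(\frac{1_E(x,\theta)}{\rho(x)}-1\Big),$$
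with $\Phi=0$ where $\rho=0$; note that $F=0$ almost everywhere on that set. Then
$F+\Phi=0$ off $E$, the function $\Phi$ has mean zero in $\theta$, and
$$\iint W|\Phi|\le2\|WF\|_1,\qquad\iint W^2|\Phi|^2=J(F,\rho).$$
Convolve $\Phi$ with a Fej\'er kernel in $\theta$ and with $K_R$ in $x$. For
suitable parameters we obtain
$$\Psi(x,\theta)=\sum_{0<|m|\le m_0}b_m(x)\,\e^{2\pi\imag m\theta},$$
where each $b_m\in\Bs$ has spectrum in $B_{2R}$, and $W(\Psi-\Phi)$ has norm less
than $\eta/2$ in both $L^1(\R^d\times\T)$ and $L^2(\R^d\times\T)$. Define
$$F'(x)=F(x)+\Psi(x,Mx_1+t),\qquad S'=\{x:(x,Mx_1+t)\in E\},$$
and let $\Sigma'$ be the union of $\Sigma$ and the balls of radius $2R$ centered
at $(mM,0,\dots,0)$, $0<|m|\le m_0$.

These balls escape to infinity as $M\to\infty$, while their number and size stay
fixed. Since $w$ tends to $0$, (b) holds for large $M$. For almost every $t$, we
have $|F'(x)|=|(\Psi-\Phi)(x,Mx_1+t)|$ almost everywhere off $S'$. Now apply
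Lemma \ref{lem-fejer} to the finitely many functions $W|\Psi-\Phi|$,
$W^2|\Psi|^2$, $1_E$ and $\psi_q1_E$. For large $M$ it gives a value of $t$ for
which $|S'|<\infty$ and both (a) and (c) hold.
\end{proof}

\head{Removal of the tail}
Iteration turns an approximate solution into an exact one.

\begin{lem}\label{lem-close}
Let $F\in\Bs$ have spectrum in a bounded set $\Sigma$. Suppose that $|S|<\infty$
and $\ell(F,S)\le\delta$, where $0<\delta\le1$. Then there is a triple
$(F',S',\Sigma')\in\Ys$ with $\Sigma'\supset\Sigma$ and
$$\|F'-F\|_W\le3\sqrt\delta,\qquad|S'\triangle S|\le2\delta,\qquad
\mu(\Sigma'\setminus\Sigma)\le\delta,$$
such that $\Sigma'\setminus\Sigma$ does not meet $B_{1/\delta}$.
\end{lem}

\begin{proof}
Put $(F_0,S_0,\Sigma_0)=(F,S,\Sigma)$ and $\delta_j=4^{-j}\delta$. Suppose we
have $F_j\in\Bs$ with spectrum in the bounded set $\Sigma_j$, and a set $S_j$ of
finite measure with $\ell(F_j,S_j)\le\delta_j$. Let $\rho=1$ on $S_j$ and
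$\rho=\min(1,W|F_j|)$ off $S_j$. Then $\int|\rho-1_{S_j}|\le\delta_j$, and
\eqref{eq-elem} gives $J(F_j,\rho)\le\delta_j$.

Apply Lemma \ref{lem-step} with $\eta=\delta_{j+1}$ and the single function
$\psi=1-2\cdot1_{S_j}$. For this $\psi$ we have
$$|S'\triangle S_j|=|S_j|+\int_{S'}\psi,\qquad
\int|\rho-1_{S_j}|=|S_j|+\int\rho\psi.$$
We thus obtain $(F_{j+1},S_{j+1},\Sigma_{j+1})$ with
$\ell(F_{j+1},S_{j+1})\le\delta_{j+1}$ and
$$\|F_{j+1}-F_j\|_W\le\sqrt{\delta_j}+\delta_{j+1},\quad
|S_{j+1}\triangle S_j|\le\delta_j+\delta_{j+1},\quad
\mu(\Sigma_{j+1}\setminus\Sigma_j)\le\delta_{j+1}.$$
Let $F'$ and $S'$ be the limits of $F_j$ and $S_j$, and put
$\Sigma'=\bigcup_j\Sigma_j$. Summation gives the stated estimates, and $F'$ has
spectrum in $\Sigma'$. Finally, if $D$ has finite measure, then
$$\int_{D\setminus S'}|F'|\le|D|^{1/2}\|F'-F_j\|_2+\ell(F_j,S_j)
+|S_j\triangle S'|^{1/2}\|F_j\|_2\longrightarrow0.$$
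So $F'$ is supported in $S'$.
\end{proof}

\head{Weak limits of solutions}
For a density $\rho$ and a set $\Sigma$, let $\Ks(\rho,\Sigma)$ be the set of all
$g\in L^2(\R^d)$ with spectrum in $\Sigma$ such that
\begin{equation}\label{eq-K}
|\langle g,u\rangle|^2\le\int_{\R^d}\rho\,|u|^2\,\diff x
\qquad\text{for all }u\in L^2(\R^d).
\end{equation}
Taking $u=g$, we see that $\|g\|_2\le1$ for such $g$.

\begin{prop}\label{prop-real}
Let $G\in\Bs$ have spectrum in a bounded set $\Sigma^*$, and let $\rho$ be a
density with $J(G,\rho)<\infty$. Then there are triples
$(G_\nu,S_\nu,\Sigma_\nu)\in\Ys$ with the following properties.

{\rm(a)} $\limsup_\nu\|G_\nu-G\|_W\le J(G,\rho)^{1/2}$ and
$\mu(\Sigma_\nu\triangle\Sigma^*)\to0$.

{\rm(b)} $|S_\nu\triangle S|\to\int|\rho-1_S|$ for every set $S$ of finite
measure.

{\rm(c)} If $g_\nu\in\Hs(S_\nu,\Sigma_\nu)$ and $\|g_\nu\|_2\le1$, then every
weak limit point of $(g_\nu)$ belongs to $\Ks(\rho,\Sigma^*)$.
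\end{prop}

\begin{proof}
Fix a dense sequence in $L^1(\R^d)$. Apply Lemma \ref{lem-step} with
$\eta=1/\nu$, taking as the functions $\psi_q$ the constant $1$ and the first
$\nu$ members of the sequence. Then apply Lemma \ref{lem-close} with
$\delta=1/\nu$. The resulting triples satisfy (a). Moreover,
$$|S_\nu|\to\int\rho,\qquad\int_{S_\nu}\psi\to\int\rho\psi\quad
\text{for all }\psi\in L^1(\R^d).$$
This gives (b). Since $|\langle g_\nu,u\rangle|^2\le\int_{S_\nu}|u|^2$, it also
gives \eqref{eq-K} for every weak limit point $g$. As
$\Sigma_\nu\cap B_\nu=\Sigma^*\cap B_\nu$, the function $g$ has spectrum in
$\Sigma^*$.
\end{proof}

\section{Recovery from approximate zeros}\label{sec-zeros}

We now choose $G$, $\rho$ and $\Sigma^*$ so that the elements of
$\Ks(\rho,\Sigma^*)$ are weakly close to $\spn F$. The density will be very small
near certain points where $G$ almost vanishes. This costs little, and it forces
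every competitor $g$ to be small at those points as well.

\begin{prop}\label{prop-key}
Let $(F,S,\Sigma)\in\Xs$, let $\varphi_1,\dots,\varphi_Q\in L^2(\R^d)$, and let
$\kappa>0$. Then there are a density $\rho$, a bounded set $\Sigma^*$, and a
function $G\in\Bs$ with spectrum in $\Sigma^*$, such that
\begin{equation}\label{eq-near}
\|G-F\|_W\le\kappa,\quad J(G,\rho)\le\kappa^2,\quad
\int|\rho-1_S|\le\kappa,\quad\mu(\Sigma\triangle\Sigma^*)\le\kappa,
\end{equation}
and such that for each $g\in\Ks(\rho,\Sigma^*)$ there exists $c\in\C^n$ with
\begin{equation}\label{eq-goal}
|\langle g-c\cdot F,\varphi_q\rangle|\le\kappa\,(1+|c|),\qquad q=1,\dots,Q.
\end{equation}
\end{prop}

\begin{proof}
Fix a Schwartz function $\chi$ with $\chi(0)=1$ and spectrum in $B_1$. We start
from a small number $s\in(0,1)$ and choose, in this order, a radius $R$, sample
points $p_l$, a length $L$, an integer $k$, and a small number $\tau$. The letter
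$C$ denotes constants which depend only on $d,n,a,K,\chi,F,S$ and the
$\varphi_q$. Constants implied by $O(\cdot)$ may also depend on everything chosen
before $\tau$, but not on $\tau$, on later choices, or on $g$.

\head{Truncation}
Since $|S|<\infty$, we have $WF\in L^1$. Choose $R\ge1$ so large that
$F^0=F*K_R=(f_1^0,\dots,f_n^0)$ satisfies
\begin{equation}\label{eq-trunc}
\|W(F^0-F)\|_1+\|F^0-F\|_W\le s,\qquad\mu(\Sigma\setminus B_R)\le s,\qquad
\|\widehat\varphi_q\|_{L^2(B_R^c)}\le s.
\end{equation}
Then $F^0\in\Bs$ has spectrum in $\Sigma^0=\Sigma\cap B_{2R}$, and
$\ell(F^0,S)\le s$.

Let $PW$ be the space of $L^2$ functions with spectrum in $B_{2R}$. Point
evaluations span a dense subspace of its dual. Hence there are points
$p_1,\dots,p_N$ and coefficients $\alpha_{ql}$ such that
\begin{equation}\label{eq-sample}
\Big|\langle h,\varphi_q\rangle-\sum_{l=1}^N\alpha_{ql}\,h(p_l)\Big|
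\le s\|h\|_2,\qquad h\in PW,\quad q=1,\dots,Q.
\end{equation}
Put $A=1+\max_q\sum_l|\alpha_{ql}|$.

\head{The envelope}
Write $\chi_L(x)=\chi(x/L)$. Because $a<1$, we can choose $L\ge1$ so large that,
for all $l$,
\begin{equation}\label{eq-L}
|\chi_L(p_l)|\ge\frac12,\qquad
\Big|\frac1{\chi_L(p_l)}-1\Big|+\frac{|p_l|\,L^{a-1}}s
\le\frac s{A\,(1+\|F^0\|_\infty)}.
\end{equation}
Define the densities
$$\rho_1(x)=sL^{-d}\Big(1+\frac{|x|}L\Big)^{-d-1},\qquad
\rho_0=\begin{cases}1&\text{on }S,\\ \min(1,W|F^0|+\rho_1)&\text{off }S.
\end{cases}$$
Then $\rho_1\le\rho_0\le1$, and
\begin{equation}\label{eq-rho0}
\int|\rho_0-1_S|\le Cs,\qquad\int\rho_0\le C.
\end{equation}
As $W(x)\le L^aW(x/L)$, we also have
\begin{equation}\label{eq-env}
\int\frac{W^2|\chi_L|^2}{\rho_1}\,\diff x\le\frac{C\,L^{2d+2a}}s.
\end{equation}

\head{The auxiliary wave}
Let $k$ be an even integer, and put
$$\eps=s\,k^{-1/2}L^{-d-a}.$$
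Take $k$ so large that $k\eps\ge2\|F^0\|_\infty$. Every complex number of modulus
at most $k$ is a sum of $k$ unimodular numbers: take $k/2$ copies of each of
$\e^{\imag(\alpha\pm\beta)}$ for suitable real $\alpha,\beta$. We may therefore
choose unimodular numbers $z_{l,i,j}$, with $j\in\Z/k\Z$, such that
\begin{equation}\label{eq-z}
\eps\,\chi_L(p_l)\sum_jz_{l,i,j}=-f_i^0(p_l),\qquad
1\le l\le N,\quad1\le i\le n.
\end{equation}

Now let $\tau\in(0,1)$. For each $l$, pick $k$ points $p_{lt}$, $t\in\Z/k\Z$,
within distance $\tau$ of $p_l$, so that the first coordinates of all $Nk$ points
are linearly independent over the rationals. By Kronecker's theorem, for each
pair $(i,j)$ there are arbitrarily long vectors $\lambda_{ij}$, parallel to the
first axis, with
\begin{equation}\label{eq-kron}
|e_{\lambda_{ij}}(p_{lt})-z_{l,i,j+t}|\le\tau\qquad\text{for all }l,t.
\end{equation}
Put $T_i=\sum_je_{\lambda_{ij}}$. We select the $\lambda_{ij}$ one after another,
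so long and so far apart that the following three conditions hold.
\begin{enumerate}
\item[(i)] $|\lambda_{ij}|>2R+3$, and the mutual distances of the $\lambda_{ij}$
exceed $3$.
\item[(ii)] The union of the balls $\lambda_{ij}+B_{1/L}$ has $\mu$-measure at
most $s$.
\item[(iii)] $\int\psi|T_i|^2\le2k\int\psi$ for each $i$, both for $\psi=\rho_0$
and for $\psi=W^2|\chi_L|^2/\rho_1$.
\end{enumerate}
Condition (iii) is available by the Riemann--Lebesgue lemma. We define
$$G=F^0+\eps\,\chi_L\,(T_1,\dots,T_n),\qquad
\Sigma^*=\Sigma^0\cup\bigcup_{i,j}\big(\lambda_{ij}+B_{1/L}\big).$$
Then $G\in\Bs$ has spectrum in $\Sigma^*$, and
$\mu(\Sigma\triangle\Sigma^*)\le2s$. By (iii) and \eqref{eq-env},
$$\int\frac{W^2|G-F^0|^2}{\rho_1}\,\diff x
\le2nk\eps^2\cdot\frac{C\,L^{2d+2a}}s\le Cs.$$
Together with \eqref{eq-trunc} and \eqref{eq-elem}, this gives
\begin{equation}\label{eq-G}
\|G-F\|_W\le C\sqrt s,\qquad J(G,\rho_0)\le2\,\ell(F^0,S)+Cs\le Cs.
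\end{equation}
The sum in \eqref{eq-z} is unchanged by a cyclic shift of $j$. So \eqref{eq-z},
\eqref{eq-kron} and the Lipschitz continuity of $F^0$ and $\chi_L$ show that
\begin{equation}\label{eq-zero}
G(p_{lt})=O(\tau)\qquad\text{for all }l,t.
\end{equation}

\head{The density}
Let $D_{lt}$ be balls centered at the points $p_{lt}$, all of the same volume
$v$. We take $v\le\tau$ so small that
\begin{itemize}
\item the balls are disjoint, and $\tau v\le\rho_1$ on each of them;
\item $G$ varies by at most $\tau$ on each ball;
\item so does every function of $L^2$ norm at most $1$ with spectrum in
$\Sigma^*$.
\end{itemize}
The last requirement can be met because $\Sigma^*$ is bounded. Put $\rho=\tau v$
on the balls and $\rho=\rho_0$ elsewhere. Then $\rho\le\rho_0$ and
$\int|\rho-\rho_0|=O(\tau)$. By \eqref{eq-zero}, we have $G=O(\tau)$ on the
balls, and therefore
$$J(G,\rho)\le J(G,\rho_0)+Nk\,\frac{v\,O(\tau^2)}{\tau v}\le Cs+O(\tau).$$
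In view of \eqref{eq-rho0} and \eqref{eq-G}, all four estimates in
\eqref{eq-near} hold if $s$ is small and then $\tau$ is small.

\head{Averaging over the cyclic shifts}
Let $g\in\Ks(\rho,\Sigma^*)$. By (i), we can write
$$g=g_0+\sum_{i,j}e_{\lambda_{ij}}g_{ij},\qquad
g_{ij}=(e_{-\lambda_{ij}}g)*K_{1/L},$$
where $g_0$ has spectrum in $\Sigma^0$ and $g_{ij}$ has spectrum in $B_{1/L}$.
All these functions lie in the unit ball of $PW$. They are thus bounded and
Lipschitz, with constants which depend only on $d$ and $R$.

Apply \eqref{eq-K} with $u=1_{D_{lt}}$. It shows that the mean value of $g$ over
$D_{lt}$ has modulus at most $\sqrt\tau$. Hence $|g(p_{lt})|\le\sqrt\tau+\tau$,
and \eqref{eq-kron} yields
$$g_0(p_l)+\sum_{i,j}z_{l,i,j+t}\,g_{ij}(p_l)=O(\sqrt\tau)
\qquad\text{for all }l,t.$$
We average over $t$ and use \eqref{eq-z}. The result is
\begin{equation}\label{eq-avg}
g_0(p_l)=\sum_{i=1}^n\frac{\gamma_i(p_l)}{\chi_L(p_l)}\,f_i^0(p_l)+O(\sqrt\tau),
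\qquad\text{where}\quad\gamma_i=\frac1{k\eps}\sum_jg_{ij}.
\end{equation}

\head{The coefficients are almost constant}
From the formula for $g_{ij}$,
$$\gamma_i(x)-\gamma_i(0)=\frac1{k\eps L^d}\int_{\R^d}g(y)\,\overline{T_i(y)}
\Big[K\Big(\frac{x-y}L\Big)-K\Big(\frac{-y}L\Big)\Big]\diff y.$$
The bracket is a Schwartz function of $y$, bounded by $C|x|/L$. Also,
$k\eps L^d=s\sqrt k\,L^{-a}$. We apply \eqref{eq-K} once more, and use
$\rho\le\rho_0$, (iii) and \eqref{eq-rho0}:
\begin{equation}\label{eq-slow}
|\gamma_i(x)-\gamma_i(0)|\le\frac{L^a}{s\sqrt k}\cdot\frac{C|x|}L
\Big(\int\rho_0|T_i|^2\Big)^{1/2}\le\frac{C|x|\,L^{a-1}}s.
\end{equation}
The bound does not involve $k$, which was chosen after $L$.

Put $c_i=\gamma_i(0)$ and $h=g_0-c\cdot F^0$. Then $h\in PW$ and
$\|h\|_2\le C(1+|c|)$. By \eqref{eq-avg}, \eqref{eq-slow} and \eqref{eq-L},
$$|h(p_l)|\le\frac{Cs}A\,(1+|c|)+O(\sqrt\tau),\qquad l=1,\dots,N.$$
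So \eqref{eq-sample} gives
$|\langle h,\varphi_q\rangle|\le Cs(1+|c|)+O(\sqrt\tau)$. Finally,
$$g-c\cdot F=h+(g-g_0)+c\cdot(F^0-F),$$
where $g-g_0$ has norm at most $1$ and spectrum in $B_R^c$. By \eqref{eq-trunc},
the last two terms contribute at most $Cs(1+|c|)$ to the inner product with
$\varphi_q$. This proves \eqref{eq-goal}, again for small $s$ and then small
$\tau$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
Suppose that $(F,S,\Sigma)$ is an interior point of $\Zs(\varphi,\delta)$. Let
$\kappa>0$ be small. Apply Proposition \ref{prop-key} with the test functions
$\varphi,f_1,\dots,f_n$, and apply Proposition \ref{prop-real} to the resulting
$G$, $\rho$ and $\Sigma^*$. By \eqref{eq-near}, the triples
$(G_\nu,S_\nu,\Sigma_\nu)$ lie within distance $5\kappa$ of $(F,S,\Sigma)$ for
large $\nu$, and
$$\limsup_\nu\|G_\nu-F\|_2\le2\kappa.$$
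If $\kappa$ is small enough, these triples belong to $\Zs(\varphi,\delta)$. Let
$g_\nu$ be functions as in \eqref{eq-bad}, and let $g$ be a weak limit point.
Then $g\in\Ks(\rho,\Sigma^*)$ and $|\langle g,\varphi\rangle|\ge\delta$. Since
$g_\nu\perp\spn G_\nu$, we also have $|\langle g,f_i\rangle|\le2\kappa$ for each
$i$.

Let $c$ be the vector in \eqref{eq-goal}. Then
$$|\langle c\cdot F,f_i\rangle|\le\kappa\,(3+|c|),\qquad i=1,\dots,n.$$
The Gram matrix of $f_1,\dots,f_n$ is invertible, so
$|c|\le C_F\,\kappa\,(3+|c|)$ with a constant $C_F$ which depends only on $F$.
If $C_F\kappa\le\frac12$, this gives $|c|\le6C_F\kappa$. We use \eqref{eq-goal}
for the test function $\varphi$, and find that
$$\delta\le|\langle g,\varphi\rangle|
\le\kappa\,(1+6C_F\kappa)+6C_F\kappa\,\|F\|_2\|\varphi\|_2.$$
For small $\kappa$ this is false. Hence $\Zs(\varphi,\delta)$ has empty interior,
and Baire's theorem applies.
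\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Proposition \ref{prop-nec} rules out $a\ge1$. Let $a<1$, and let $V$ be an
$n$-dimensional subspace of $L^2(\R^d)$. Approximate a basis of $V$ in $L^2$ by
the components of a function $F$ with $\widehat F\in C_c^\infty$. Let $\Sigma$ be
a ball which contains the spectrum of $F$, and let $S$ be a ball so large that
$\ell(F,S)$ is as small as we wish. Lemma \ref{lem-close} gives a triple in $\Xs$
whose first entry is close to $F$. By Theorem \ref{thm-gen}, there is a triple
$(F',S',\Sigma')\in\Xs$, arbitrarily near that one, with
$\Hs(S',\Sigma')=\spn F'$. The pair $(S',\Sigma')$ has the required properties,
and the orthogonal projection onto $\spn F'$ is as close in norm as we wish to
the projection onto $V$.
\end{proof}

\section{Applications and open problems}

\noindent{\bf An application to systems of exponentials.}
For a set $S$ of finite measure, the theorem of Benedicks, Amrein and Berthier
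says that the exponentials $e_\xi$ remain complete in $L^2(S)$ when a set of
frequencies of finite measure is discarded. If slightly more is discarded, the
defect can be any positive integer.

\begin{cor}
For every $n\ge1$, there are a set $S$ of finite measure and an open set $\Sigma$
with $\int_\Sigma w<\infty$, such that the closed span of
$\{e_\xi:\xi\notin\Sigma\}$ has codimension exactly $n$ in $L^2(S)$.
\end{cor}

\begin{proof}
Take $(F,S,\Sigma_1)\in\Xs$ with $\Hs(S,\Sigma_1)=\spn F$. Since $F\in L^1$, the
set $\Sigma=\{\widehat F\ne0\}$ is open. It is contained in $\Sigma_1$ up to a
null set. A function $g\in L^2(S)$ is orthogonal to the given exponentials
exactly when $\widehat g$ vanishes at every point off $\Sigma$. The components of
$F$ have this property, and every such $g$ lies in $\Hs(S,\Sigma_1)$.
\end{proof}

\noindent{\bf An application to quantum states.}
Suppose that $\Hs(S,\Sigma)$ is spanned by a unit vector $f$. A density operator
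which gives probability one both to position in $S$ and to momentum in $\Sigma$
has its range in $\Hs(S,\Sigma)$. It is therefore the projection onto $f$. By
Theorem \ref{thm-main}, a dense set of pure states can thus be singled out among
all states by one yes--no question about position and one about momentum.
Proposition \ref{prop-nec} and its Fourier dual show that such states have
infinite variance in both position and momentum.

\head{Open problems}
(a) Let $P_S$ and $Q_\Sigma$ be the position and momentum projections. Our
examples make $1$ an eigenvalue of $P_SQ_\Sigma P_S$ of finite multiplicity. Can
it also be an isolated point of the spectrum? The proof gives no such stability.

\noindent(b) For $d=1$, can a nontrivial finite-dimensional space
$\Hs(S,\Sigma)$ occur when $S$ and $\Sigma$ are locally finite unions of
intervals?

\noindent(c) Drop the conditions on the size of $S$ and $\Sigma$. For which
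$b\in(0,1)$ is there a function $f$ with property (b) of Corollary \ref{cor-one}
such that both $|x|^bf$ and $|\xi|^b\widehat f$ are in $L^2(\R^d)$?

\noindent(d) Does Corollary \ref{cor-one} remain true if $g$ is only assumed to
be in $L^1(\R^d)$? The weak compactness used in Section \ref{sec-triples} is then
no longer available.

\end{document}
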